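\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\mC}{\mathbb{C}}\newcommand{\mP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\YY}{\mathscr{Y}}\newcommand{\tYY}{\widetilde{\mathscr{Y}}}
\newcommand{\UU}{\mathscr{U}}\newcommand{\Ses}{\mathscr{S}}
\newcommand{\tY}{\widetilde{Y}}\newcommand{\ftS}{\mathsf{S}}
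\newcommand{\tS}{\widetilde{\mathcal{S}}_L}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\Db}{\mathcal{D}^b}\newcommand{\git}{/\!\!/}
\newcommand{\sHom}{\mathcal{H}om}\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Orth}{\mathrm{O}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Full exceptional collections and double symmetroids]
{Categorical Resolutions and Full Exceptional Collections for Double
Symmetroids and Symmetric Determinantal Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosono and Takagi found a Lefschetz collection of forty vector bundles on
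a resolution of the double quintic symmetroid, and conjectured that it
generates a strongly crepant categorical resolution. We prove this, and
we complete their collection to a full exceptional collection of length
$140$. We also treat the symmetric determinantal loci and their double
covers in every size and rank. Each has an explicit smooth projective
resolution carrying a strongly exceptional Lefschetz collection of vector
bundles, which generates a categorical resolution and extends to a full
exceptional collection. The categorical resolution is strongly crepant
when the corank is odd.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{HT1}, Hosono and Takagi studied $\ftS^2\mP^4$ together with the
double quintic symmetroid $\YY$. Orthogonal linear sections of these
varieties give derived equivalent Calabi--Yau threefolds \cite{HT4}. The
main results of \cite{HT1} are a dual Lefschetz collection on
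$\mathrm{Hilb}^2\mP^4$ and a Lefschetz collection
\[
\sD_{\tYY},\ \sD_{\tYY}(1),\ \dots,\ \sD_{\tYY}(9)
\]
on a resolution $\tYY\to\YY$, where $\sD_{\tYY}$ is generated by four
vector bundles \cite[Theorems 3.4.5 and 8.1.1]{HT1}. They conjectured that
both collections generate strongly crepant categorical resolutions. For
$\ftS^2\mP^4$ they later proved this \cite{HT3}; see also Rennemo
\cite{Ren}, who treats $\ftS^2\mP^n$ for all $n$. For $\YY$ the conjecture
is repeated in \cite{HT3}, and to our knowledge it has remained open.

Both varieties belong to a larger family \cite{HT2}. For a vector space
$V$ of dimension $N$, let $S_r\subset\mP(\ftS^2V^*)$ be the locus of
quadrics of rank at most $r$. For even $r$, let $T_r\to S_r$ be the double
cover given by the two rulings of a quadric of rank $r$. When $N=5$, we
have $S_2\simeq\ftS^2\mP^4$ and $T_4=\YY$.

\v{S}penko and Van den Bergh \cite{SV1} constructed noncommutative
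resolutions for a wide class of quotient varieties, which includes these.
For $S_r$ they embedded such a resolution into the derived category of the
Springer resolution \cite{SV2}. In the crepant case they also embedded it
into the derived category of the Kirwan resolution, with a complement
described by Azumaya algebras on stacks \cite{SV3}. This is the work
closest to ours. The Kirwan resolution is a Deligne--Mumford stack, and for
$T_r$ with $r\geq4$ its coarse space is singular. So \cite{SV3} does not
give a subcategory of $\Db(\tYY)$, or of the derived category of another
smooth variety resolving $T_r$.

We prove two theorems. The first concerns every $Y=S_r$ with $r<N$ and
every $Y=T_r$ with $r\leq N$. We construct a smooth projective variety
$\tY$ resolving $Y$, and a strongly exceptional Lefschetz collection of
vector bundles on it. \emph{This collection generates a categorical
resolution of $Y$ and extends to a full exceptional collection on $\tY$.
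If $N-r$ is odd, it is rectangular of length $rN/2$, and the categorical
resolution is strongly crepant} (\textbf{Theorem \ref{thm:main}}). The odd
case contains the double symmetroids of all odd degrees considered in
\cite{HT1}.

The second theorem concerns the variety $\tYY$ of Hosono and Takagi, which
differs from our resolution of $T_4$. \emph{Their forty bundles generate a
strongly crepant categorical resolution of $\YY$. Its complement in
$\Db(\tYY)$ consists of two copies each of the derived categories of
$\mP^4$, of $\mP^4\times\mP^4$, and of the stack $[\ftS^2\mP^4]$}
(\textbf{Theorem \ref{thm:HT}}). This proves their conjecture and gives a
full exceptional collection of length $140$. We do not address homological
projective duality itself.

Several ideas are borrowed. We follow the Kirwan procedure one step at a
time and use an Orlov-type blow-up formula, as in \cite{SV3}. We change the
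formula so that the stabilizers in codimension one can be discarded, and so
that the noncommutative resolution need not be crepant. The shape of our
collection for even $N-r$ follows \cite{Ren} and the addendum to
\cite{RS}. The last blow-ups for $T_r$ are those of Cynk and Hulek
\cite{CH}. Our local model of $\tYY$ comes from the desingularization of
Seshadri and Nori \cite{Se}.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the
results we use. Section \ref{sec:small} constructs exceptional collections
on quotient stacks of orthogonal groups. Section \ref{sec:res} defines
$\tY$, and Section \ref{sec:blowup} proves the blow-up formula. The two
theorems are stated and proved in Sections \ref{sec:main} and
\ref{sec:HT}.

\medskip
\noindent\textbf{Notation:} We work over $\mC$, and $\mP(V)$ is the space
of lines in $V$. We put $W_{m,n}=\Hom(\mC^n,\mC^m)$, where $\mC^m$ has the
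standard quadratic form. The pull-back of this form by $x\in W_{m,n}$ is
$q_x$. The nullcone is $\{q_x=0\}$, and $\mP(W_{m,n})^{ss}=\{q_x\neq0\}$.
A representation and the associated equivariant bundle are denoted by the
same letter. All $\Hom$'s on a variety with a group action are
equivariant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical resolutions}\label{sub:cat}

Let a reductive group $G$ act on a smooth variety $X$ with a projective
good quotient, and let $f\colon[X/G]\to Y$ be a morphism to a projective
variety. Suppose that $\sP$ is a coherent sheaf on $[X/G]$ such that
$\sA=Rf_*R\sEnd(\sP)$ is a sheaf. We use the following standard facts.

The functor $-\otimes^L_{\sA}\sP$ embeds $\Perf(Y,\sA)$ into $\Db([X/G])$.
Its image $\langle\sP\rangle_Y$ consists of the complexes which lie,
locally over $Y$, in the thick hull of $\sP$. It is also the thick hull of
the twists of $\sP$ by the powers of an ample line bundle on $Y$. On
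quasi-coherent complexes, the right adjoint projection is
\[
\pr(\sF)=Rf_*R\sHom(\sP,\sF)\otimes^L_{\sA}\sP .
\]

For $Y$-linear functors and subcategories, full faithfulness and
orthogonality may be checked over an affine cover of $Y$. A subcategory
generated by an exceptional collection is admissible. Hence it is the whole
category as soon as its right orthogonal vanishes.

Let $\pi\colon\tY\to Y$ be a resolution of a variety with rational
singularities. An admissible subcategory $\sD\subset\Db(\tY)$ containing
$\pi^*\Perf(Y)$ is a \emph{categorical resolution} of $Y$. It is
\emph{strongly crepant} if it is $Y$-linear and the identity is a relative
Serre functor \cite{Ku}, that is,
\[
R\sHom_Y\bigl(R\pi_*R\sHom(\sF,\sG),\sO_Y\bigr)\simeq
R\pi_*R\sHom(\sG,\sF)\qquad(\sF,\sG\in\sD)
\]
functorially. The next lemma is a variant of \cite[Theorem 2]{Ku}.

\begin{lem}\label{lem:crepant}
Let $\sP$ be a vector bundle on $\tY$ having $\sO$ as a summand. Assume that
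$\sA=R\pi_*\sEnd(\sP)$ is a sheaf of algebras of finite global dimension,
and that $\langle\sP\rangle_Y$ is admissible. Then
$\langle\sP\rangle_Y\simeq\Db(Y,\sA)$ is a categorical resolution. It is
strongly crepant if $Y$ is Gorenstein and $\sA$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
Only the last assertion needs an argument. The trace gives a bimodule
isomorphism $\sA\simeq\sHom(\sA,\sO_Y)$ in codimension one, hence everywhere
by reflexivity. The higher Ext sheaves into $\sO_Y$ vanish. The required
duality for perfect $\sA$-modules follows.
\end{proof}

\subsection{Modules of covariants}\label{sub:cov}

Fix $1\leq m\leq n$, and put
\[
W=W_{m,n},\qquad R=\mC[W]^{\SO(m)},\qquad M(U)=(\mC[W]\otimes U)^{\SO(m)}.
\]
These are $\mathbb{Z}^n$-graded by the degrees in the $n$ columns. Write
$\mathbf{m}=(m,\dots,m)$, and let $\rho=(\frac m2-1,\frac m2-2,\dots)$ be
the half sum of the positive roots.

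\begin{defn}
An irreducible representation $U$ of $\SO(m)$ with highest weight $\mu$ is
\emph{small} if all coordinates of $\mu+\rho$ have absolute value at most
$n/2$. Equivalently, all coordinates of all weights of $U$ have absolute
value at most
\[
\ell=\lfloor(n-m)/2\rfloor+1 .
\]
A small $U$ is \emph{inner} if all the inequalities for $\mu+\rho$ are
strict, and \emph{extremal} otherwise. We put
\[
a_U=mn\quad(U\text{ inner}),\qquad a_U=(m-1)n\quad(U\text{ extremal}).
\]
\end{defn}

If $m=1$ or $n-m$ is odd, every small representation is inner. Let
$\mathbf{U}$ be the sum of the small irreducible representations, and put
$\Lambda=M(\End\mathbf{U})$.

\begin{thm}[\cite{SV1,VdB}]\label{thm:known}\leavevmode
\begin{enumerate}
\item $\Lambda$ has finite global dimension.
\item If $U,U'$ are small and one of them is inner, then $M(U^*\otimes U')$
is a maximal Cohen--Macaulay $R$-module.
\item $\omega_R\simeq R(-\mathbf{m})$, and $\Hom_R(M(U),R)=M(U^*)$ for every
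$U$.
\end{enumerate}
\end{thm}

\begin{proof}
We explain how the cited results apply. The open zonotope $\Sigma$ of the
weights of $W$ is the cube $(-n,n)^{\lfloor m/2\rfloor}$. So (1) is
\cite[Theorem 1.6.1]{SV1} with $\Delta=0$.

By Van den Bergh's criterion (\cite{VdB}, \cite[\S4.4]{SV1}), the module of
covariants of highest weight $\nu$ is Cohen--Macaulay if
$\nu+2\rho\in\Sigma$. In (2), every constituent of $U^*\otimes U'$ has
$|\nu_i|<n-m+2$, so the criterion applies.

A point with $\rk q_x\geq m-1$ has a closed orbit and trivial stabilizer,
and the other points form a set of codimension at least two. Thus the
action is generic and unimodular, which gives (3) \cite[\S4.1]{SV1}.
\end{proof}

\section{Small bundles on $\mP(W)^{ss}$}\label{sec:small}

We keep the notation of Subsection \ref{sub:cov}. The twist by the total
degree is written $(d)$.

\begin{prop}\label{prop:complex}
For every small $U$ there is a graded $\SO(m)$-equivariant complex $C_U$ on
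$W$, with cohomology supported on the nullcone, such that the following
hold.
\begin{enumerate}
\item $C_U$ is an iterated extension of shifts of the following bundles: one
copy of $U$, one copy of $\bar U(-a_U)$, and some $U'(-d)$ with $U'$ small
and $0<d<a_U$. Here $U\mapsto\bar U$ fixes the inner representations and
permutes the extremal ones.
\item If $U,U'$ are both inner or both extremal, then $\RHom(C_U,U'(d))=0$
for $d\neq-a_U$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1. Inner representations.}
Let $P_U=M(\mathbf{U}^*\otimes U)$ and $P^\circ_U=M(U^*\otimes\mathbf{U})$ be
the projective right and left $\Lambda$-modules attached to $U$. Let $\mC_U$
and $\mC_U^\circ$ be their simple graded quotients.

For any small $U$, take the minimal graded projective resolution of $\mC_U$
and replace each $P_{U'}$ by the bundle $U'$. This gives a finite complex
$C'_U$ on $W$, whose only term of degree zero is $U$. The resolution becomes
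contractible when a homogeneous element of $R_+$ is inverted. So $C'_U$ is
supported on the nullcone.

If $U'$ is inner, Theorem \ref{thm:known} gives
$P_{U'}=\RHom_R(P^\circ_{U'},R)$. Hence
\begin{equation}\label{eq:ext}
\RHom_\Lambda(\mC_U,P_{U'})=\RHom_R(\mC_U\otimes_\Lambda P^\circ_{U'},R).
\end{equation}
This is one-dimensional and of multidegree $-\mathbf{m}$ if $U=U'$, and it
is zero otherwise.

We claim that every term $U'(-\mathbf{d})$ of $C'_U$ has $d_i\leq m$ for all
$i$. If $n-m$ is odd, \eqref{eq:ext} shows that the dual of the resolution
of $\mC_U$ is the minimal resolution of $\mC_U^\circ$ placed in degree
$-\mathbf{m}$. The claim follows in this case. If $n-m$ is even, then
$W_{m,n+1}$ has the same small representations, and $\Lambda$ is the part of
degree zero in the last column of the algebra for $W_{m,n+1}$. Taking that
part of a minimal resolution gives the minimal resolution over $\Lambda$.
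So the claim follows from the odd case.

Let $t(U,U')=\dim\operatorname{Tor}^\Lambda_\bullet
(\mC_U,\mC^\circ_{U'})_{\mathbf{m}}$ be the multiplicity of $U'(-\mathbf{m})$
in $C'_U$. By the claim and minimality, it equals the dimension of
$\RHom_\Lambda(\mC_U,P_{U'})_{-\mathbf{m}}$. So $t(U,U')=\delta_{UU'}$ when
$U'$ is inner. Transposition is an anti-automorphism of $\Lambda$, and it
gives $t(U,U')=t(U'^*,U^*)$. Therefore $t(U,U')=\delta_{UU'}$ also when $U$
is inner. For inner $U$ we take $C_U=C'_U$. Then (1) holds, and (2) follows
from \eqref{eq:ext}.

\textbf{Step 2. Extremal representations.}
Now $m\geq2$ and $2\ell=n-m+2$. Let $Q=\SO(m)/P$ be an orbit of isotropic
lines $L\subset\mC^m$. It is a quadric if $m\geq3$, and one of two points if
$m=2$. The extremal representations are the spaces
$U=H^0(Q,L^{-\ell}\otimes\mu)$, where $\mu$ is a representation of
$\SO(L^\perp/L)$ which is inner for $W_{m-2,n}$. For $m=2$ we read
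$\mu=C_\mu=\mC$.

Consider the projection
\[
\phi\colon\{(L,x)\in Q\times W\mid\im x\subset L^\perp\}\longrightarrow W .
\]
Pull back $C_\mu$ by $x\mapsto x\bmod L$, and put
$C_U=R\phi_*(C_\mu\otimes L^{-\ell})$. It is supported on the nullcone,
because $q_x=q_{x\bmod L}$.

The source of $\phi$ is the zero locus of a regular section of
$L^{-1}(1)^{\oplus n}$. By the Koszul complex, $C_U$ is built from shifts of
\[
\wedge^i\mC^n\otimes R\Gamma(Q,L^{i-\ell}\otimes\mu')(-i-d),
\qquad 0\leq i\leq n,
\]
where $\mu'(-d)$ runs over the terms of $C_\mu$. The first coordinate of the
$\rho$-shifted weight is $n/2-i$, and the others have absolute value at most
$n/2$. By Bott's theorem only small representations occur.

The only term of degree $0$ is $U$. The only term of the top degree
$n+(m-2)n$ has $i=n$ and $\mu'=\mu$. Since $\omega_Q=L^{m-2}$ and
$n-\ell=\ell+m-2$, Serre duality identifies it with
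$\bar U=H^0(Q,L^{-\ell}\otimes\mu^*)^*$. This proves (1).

The relative dualizing sheaf of $\phi$ is $L^{m-2-n}(n)=L^{-2\ell}(n)$. So
$C_U^\vee$ is a shift of $R\phi_*(C_\mu^\vee\otimes L^{-\ell})(n)$. Hence
$\RHom(C_U,U'(d))$ is a shift of the $P$-equivariant cohomology of
\[
U'\otimes L^{-\ell}\otimes C_\mu^\vee(n+d)
\quad\text{on}\quad\Hom(\mC^n,L^\perp).
\]
Use the central cocharacter of the Levi subgroup which has weight $1$ on
$L$. It has weights $\leq0$ on the functions, and the part of weight zero is
$\mC[W_{m-2,n}]$. It has negative weights on the dual of the nilradical. It
has weights $\leq0$ on $U'\otimes L^{-\ell}$, where the part $\mu''$ of
weight zero is inner for $W_{m-2,n}$, or zero. Thus the cohomology equals
$\RHom(C_\mu,\mu''(n+d))$. By Step 1 it vanishes unless $n+d=-(m-2)n$. This
proves (2).
\end{proof}

Now let $H$ be a reductive group acting linearly on $W$ and containing
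$\SO(m)$ as a normal subgroup of finite index. For irreducible
representations of $H$, we define smallness and $a_U$ by restriction to
$\SO(m)$.

\begin{prop}\label{prop:window}
Let $U,U'$ be small, and write $\mP=\mP(W)^{ss}$.
\begin{enumerate}
\item For $d>-\max(a_U,a_{U'})$ we have
\[
R\Gamma(\mP,U^*\otimes U'(d))^{\SO(m)}
=(\ftS^dW^*\otimes U^*\otimes U')^{\SO(m)}.
\]
\item For every integer $k_0$, each of the two sets
\[
\{U(k)\mid0\leq k-k_0<a_U\},\qquad\{U(k)\mid0\leq k_0-k<a_U\}
\]
has a thick hull in $\Db([\mP/H])$ which contains all $U(k)$ with $U$ small.
\end{enumerate}
If a central subgroup $\Gamma\subset H$ acts trivially on $\mP$, then $(2)$
remains true when only the bundles with trivial $\Gamma$-action are
considered.
\end{prop}

\begin{proof}
We may assume that $H=\SO(m)$. For (2) this is because every equivariant
sheaf is a summand of the sheaf induced from its restriction. The last
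assertion holds because the category splits according to the characters of
$\Gamma$.

For (1), we must show that the local cohomology
$\mathsf{L}(U,U',d)=R\Gamma_{R_+}M(U^*\otimes U')_d$ vanishes. If $U$ or $U'$
is inner, Theorem \ref{thm:known} and local duality show that it is a shift
of the dual of $M(U\otimes U'^*)_{-mn-d}$. This is zero for $d>-mn$.

If both are extremal, we use descending induction on $d>-(m-1)n$, starting
from the vanishing for $d\gg0$. Since $C_U$ is supported on the nullcone, the
local cohomology of $\sHom(C_U,U'(d))$ is $\RHom(C_U,U'(d))=0$. It is built
from $\mathsf{L}(U,U',d)$ and some $\mathsf{L}(U'',U',d+i)$ with $i>0$. The
latter vanish by the inner case or by induction. This proves (1).

On $\mP$ the complexes $C_U$ are exact. So $U(k)$ is built from small bundles
with twists in $[k-a_U,k)$. It is also built from small bundles with twists
in $(k,k+a_U]$. For the first set, the first relation gives all twists
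$k\geq k_0$ by ascending induction. The second relation then gives all twists
$k<k_0$ by descending induction. The argument for the second set is
symmetric.
\end{proof}

\section{The resolution $\tY\to Y$}\label{sec:res}

Let $E=\mC^r$, with orthonormal basis $e_1,\dots,e_r$, and let
$X_1=\mP(\Hom(V,E))^{ss}$. Classical invariant theory gives
$X_1\git\Orth(r)=S_r$. For even $r$ we have $X_1\git\SO(r)=T_r$. Indeed, both
sides are normal and finite over $S_r$, and a general point of either is a
quadric of rank $r$ with a ruling. The hyperplane bundle $M$ of the quotient
pulls back to $\sO(2)$.

For the induction, we allow the following pairs $(G,I)$:
\begin{itemize}
\item $G=\Orth(r)$ with $1\leq r<N$, and $I\subset\{0,\dots,r-1\}$ is any
subset containing $0$;
\item $G=\SO(r)$ with $r$ even and $2\leq r\leq N$, and
$I=\{0,2,\dots,r-2\}$.
\end{itemize}
Put $\tau_i=\mathrm{diag}(1^i,(-1)^{r-i})$. Note that $\tau_i\in G$ for all
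$i\in I$.

\subsection{Charts of the Kirwan procedure}

Fix a basis $\xi_1,\dots,\xi_N$ of $V^*$ and an integer $1\leq j\leq r$. Put
$m=r-j$ and $n=N-j$, and identify $W_{m,n}$ with
$\langle\xi_{j+1},\dots,\xi_N\rangle\otimes\langle e_{j+1},\dots,e_r\rangle$.
Consider the Gram--Schmidt parametrization
\begin{equation}\label{eq:chart}
x=\sum_{i=1}^{j}s_1\cdots s_{i-1}
\Bigl(\xi_i+\sum_{k>i}u_{ik}\xi_k\Bigr)e_i+s_1\cdots s_{j-1}\,x',
\qquad x'\in W_{m,n}.
\end{equation}
Let $B_j$ be the affine space with coordinates $u_{ik}$ and
$s_1,\dots,s_{j-1}$. The group
\[
H_j=G\cap\bigl(\langle\tau_0,\dots,\tau_{j-1}\rangle\times\Orth(m)\bigr)
\]
acts on $B_j\times W_{m,n}$. The element $\tau_0$ acts trivially. For
$i\geq1$, the element $\tau_i$ changes only the sign of $s_i$. The factor
$\Orth(m)$ acts only on $x'$.

\begin{lem}\label{lem:tower}
There is a tower $X_r\to\dots\to X_1$ of smooth $\Orth(r)$-varieties with
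projective good quotients, with the following properties.
\begin{enumerate}
\item As the basis varies, the saturated open sets
$G\times^{H_j}(B_j\times W_{m,n})$ cover $X_j$. We call them charts.
\item For $j<r$, the equations $x'=0$ define a smooth subvariety
$Z_j\subset X_j$, and $X_{j+1}$ is open in its blow-up. Over a chart,
$W_{m,n}$ is replaced by the total space of $\sO(-1)$ on
$\mP(W_{m,n})^{ss}$.
\item $Z_j\simeq\Orth(r)\times^{\Orth(j)\times\Orth(m)}K_j$, where $K_j$ is
the last member of the tower for $\mC^j$ in place of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $\{q_x(v)\neq0\}$, for $v\in V$, are saturated and cover $X_1$. The
group $G$ is transitive on the non-isotropic lines in $E$. Normalizing
$x(v)=e_1$ gives (1) for $j=1$.

Suppose that $X_j$ has been constructed. Let $Z_j$ be the closure of
$\{\rk x=\rk q_x=j\}$. By \eqref{eq:chart} it is given by $x'=0$. Blow it up,
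and remove the strict transform of its saturation, which is $\{q_{x'}=0\}$ on
a chart. The result $X_{j+1}$ has a good quotient which is projective over
that of $X_j$ \cite{Ki,Re}, and it satisfies (2). Applying the case $j=1$ to
$\mP(W_{m,n})^{ss}$, with fibre coordinate $s_j$, gives the charts of
$X_{j+1}$.

The strict transform in $X_j$ of $\mP(\Hom(V,\mC^j))^{ss}$ is $K_j$, and both
sides of (3) have the charts $G\times^{H_j}B_j$. This gives (3).
\end{proof}

On a chart of $X_j$ we \emph{mark} the central subgroup
\[
\Gamma=\langle\tau_i\mid i\in I,\ i<j\rangle\subset H_j .
\]

\subsection{The variety $\tY$}\label{sub:tY}

For $Y=S_r$, take $G=\Orth(r)$ and $I=\{0,\dots,r-1\}$, and put
$\tY=X_r\git G$. It is smooth, with local coordinates $u_{ik}$ and $s_i^2$.
This is the variety of complete quadrics of rank $r$.

For $Y=T_r$, take $G=\SO(r)$. The quotient of $X_r$ has the local equation
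$z^2=t_1t_3\cdots t_{r-1}$ with $t_i=s_i^2$, so we perform $r/2-1$
\emph{additional steps}. Call the divisors $\{s_i=0\}$ with $i$ odd the odd
divisors. Blow up the intersection of two odd divisors. Replace these two in
the list of odd divisors by the disjoint union of their strict transforms,
and repeat until only one odd divisor remains.

On a chart, such a step concerns two coordinates $(s,s')$ with reflections
$(\sigma,\sigma')$, neither of which lies in $G$. It replaces them by
$(s,s'/s)$ with reflections $(\sigma\sigma',\sigma')$, or by the symmetric
pair. We add $\sigma\sigma'\in G$ to the marked subgroup. At the end, the
marked subgroup is the whole group of the chart, and it is generated by
$\tau_0$ and reflections in distinct coordinates. So the quotient $\tY$ of
the last variety is smooth.

In both cases $\pi\colon\tY\to Y$ is a projective birational morphism.

\section{A blow-up formula}\label{sec:blowup}

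\subsection{Good bundles}

Let $X$ be a member of the tower, including the additional steps. An
irreducible representation of the group $H$ of a chart is \emph{allowed} if
it is small and trivial on the marked subgroup. Smallness is no condition
when $H$ is finite. Since $n-m=N-r$, the number $\ell$ is the same for all
$X_j$.

\begin{defn}
A $G$-equivariant bundle on $X$ is \emph{good} if on each chart it is the
bundle attached to a sum of allowed representations. It is \emph{complete} if
moreover all allowed representations occur on each chart. For a complete good
bundle $\sP$ we put $\sW(X)=\langle\sP\rangle_{X\git G}$.
\end{defn}

By Subsection \ref{sub:cat}, $\sW(X)$ does not depend on $\sP$. We shall see
that complete good bundles exist. We write $\sV(r,G,I)=\sW(X_r)$.

Let $b\colon X'\to X$ be one step, with centre $Z$ and exceptional divisor
$D$. Over a chart, it is the $H$-equivariant map
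\[
B\times\mathrm{Tot}_{\mP(W_{m,n})^{ss}}\,\sO(-1)\longrightarrow
B\times W_{m,n},
\]
where $B$ is an affine space. In an additional step we regard $(s,s')$ as
coordinates on $W_{1,2}$.

Let $\tau$ be $\tau_j$ or $\sigma\sigma'$, according to the kind of step. It
acts by $1$ on $B$ and by $-1$ on $W_{m,n}$. If $\tau$ is marked on $X'$, put
$e=2$, and define $h(U)\in\{0,1\}$ by $\tau|_U=(-1)^{h(U)}$. Otherwise put
$e=1$ and $h(U)=0$. Our assumptions on $(G,I)$ give $a_U\geq e$.

Write $U(k)=U\otimes\sO(-kD)$. We call this bundle allowed if $U$ is allowed
and $k\equiv h(U)\bmod e$.

\begin{lem}\label{lem:branch}
On a chart of $X'$, the allowed bundles $U(k)$ restrict to sums of allowed
representations. Every allowed representation occurs with $k\in\{0,1\}$.
\end{lem}

\begin{proof}
In an additional step the group does not change, and the assertion is clear.
Otherwise $\Orth(m)$ is replaced by $\langle\tau_j\rangle\times\Orth(m-1)$.
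The bundle $\sO(-D)$ becomes the character $\chi$ which is $-1$ on $\tau_j$
and trivial on the other factors. The bound $\ell$ on the weights is
preserved by restriction, which gives the first assertion.

Since $\ell\geq1$, the representation of an orthogonal group attached to a
partition is small exactly when the first part is at most $\ell$. The
irreducible representation of $\Orth(m-1)$ attached to a partition occurs in
the representation of $\Orth(m)$ attached to the same partition. So every
small irreducible representation of $H_{j+1}$ occurs in some
$U\otimes\chi^k$ with $U$ small and $k\in\{0,1\}$. If it is trivial on the
marked subgroup, which is central in $H_j$, then $U(k)$ is allowed.
\end{proof}

The same proof applies to $X_1$, with $\tau=\tau_0=-1$ and $e=2$. It shows
that
\begin{equation}\label{eq:P1}
\sP_1=\bigoplus_U U\otimes\sO(h(U))
\end{equation}
is a complete good bundle on $X_1$. Here $U$ runs over the irreducible
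representations of $G$ which are small for $W_{r,N}$.

Let $\sP$ be a good bundle on $X$. If $e=2$, let $\sP_-\subset\sP|_Z$ be the
$(-1)$-eigenbundle of $\tau$. It is defined globally. For a step
$X_{j+1}\to X_j$ this follows from Lemma \ref{lem:tower}\,(3). For an
additional step it holds because the stabilizer of a general point of $Z$ is
$\langle\tau_0,\tau\rangle$. If $e=1$, let $\sP_-=0$. Put
\[
\sP^\natural=\ker\bigl(b^*\sP\to(b|_D)^*\sP_-\bigr).
\]
Over a chart this replaces each summand $U$ by $U(h(U))$. By Lemma
\ref{lem:branch}, $\sP^\natural$ is good, and
$\sP^\natural\oplus\sP^\natural(-eD)$ is complete if $\sP$ is.

\subsection{The categories on the centres}

Let $Z=Z_j$. The group $G_m=G\cap\Orth(m)$ acts trivially on $K_j$. A
\emph{type} $\nu$ is an $\Orth(m)$-conjugacy class of small irreducible
representations of $G_m$. Each allowed $U$ has a type, and $a_U$ and $h(U)$
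depend only on the type. Let $\sZ_\nu\subset\Db([Z/G])$ be the category
$\langle\sP_\nu\rangle_{Z\git G}$, where $\sP_\nu$ is the summand of type
$\nu$ of the restriction of a complete good bundle.

\begin{lem}\label{lem:centre}
We have $\sZ_\nu\simeq\sV(j,G',I\cap[0,j))$. Here $G'=\Orth(j)$ if $\nu$ has
one element, and $G'=\SO(j)$ if it has two.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tower}, $[Z/G]=[K_j/G_{j,m}]$ with
$G_{j,m}=G\cap(\Orth(j)\times\Orth(m))$. Choose $U\in\nu$.

If $\nu=\{U\}$, extend $U$ to $\Orth(m)$. Since $G_{j,m}/G_m=\Orth(j)$, the
functor $\sF\mapsto\sF\otimes U$ identifies $\Orth(j)$-equivariant sheaves on
$K_j$ with sheaves of type $\nu$. If $\nu$ has two elements, then $G=\SO(r)$
and $j,m$ are even. In this case $\SO(j)$-equivariant sheaves are identified
with sheaves of type $\nu$ by inducing $\sF\otimes U$ from
$\SO(j)\times\SO(m)$.

For $i<j$, the element $\tau_i$ is the product of the corresponding element
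of $\Orth(j)$ and $-1\in\Orth(m)$. So the allowed representations of type
$\nu$ correspond to the characters of the chart groups of $K_j$ on which each
marked $\tau_i$ acts by the sign $(-1)|_U$. If this sign is $-1$, we also
twist by $\sO(1)\otimes\sO(\sum_i\{s_i=0\})$. On the charts, every $\tau_i$
acts on this line bundle by $-1$. In either case, the local generators of the
two categories correspond.
\end{proof}

\subsection{The decomposition}

Let $\pr$ be the projection to $\sW(X')$, and let $\iota\colon D\to X'$ be the
inclusion. Define
\[
\Psi_k(\sF)=\pr\bigl(\iota_*(b|_D)^*\sF\otimes\sO(-kD)\bigr).
\]

\begin{prop}\label{prop:blowup}
There is a fully faithful $(X\git G)$-linear functor
$\Phi\colon\sW(X)\to\sW(X')$ which sends each good bundle $\sP$ to
$\sP^\natural$. For
\begin{equation}\label{eq:range}
e-a_\nu\leq k<0,\qquad k\equiv h(\nu)\bmod e,
\end{equation}
the functor $\Psi_k$ embeds $\sZ_\nu$ into $\sW(X')$. If $\sW(X)$ and these
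$\sZ_\nu$ have full exceptional collections, then
\[
\sW(X')=\bigl\langle\,(\Psi_k\sZ_\nu)_{k,\nu},\ \Phi\,\sW(X)\,\bigr\rangle,
\]
where the pairs \eqref{eq:range} are ordered by increasing $k$. In an
additional step $a=e=2$, so there are no such pairs.
\end{prop}

\begin{proof}
All assertions can be checked over the charts of $X$. Put
\[
\Lambda_d(U,U')=(\mC[B]\otimes\ftS^dW_{m,n}^*\otimes U^*\otimes U')^H .
\]
This vanishes for $d<0$, and for $d=0$ if $U$ and $U'$ have different types.
For $k'-k>-\max(a_U,a_{U'})$, Proposition \ref{prop:window}\,(1) gives
\begin{equation}\label{eq:local}
\begin{aligned}
\RHom(U(k),U'(k')|_D)&=\Lambda_{k'-k}(U,U'),\\
\RHom(U(k),U'(k'))&=\bigoplus_{d\geq k'-k}\Lambda_d(U,U').
\end{aligned}
\end{equation}

\textbf{Step 1. The functor $\Phi$.}
Take $k=h(U)$ and $k'=h(U')$. Then $k'-k\geq1-e>-a_U$. Also $k'-k\leq1$, and
$\Lambda_0(U,U')=0$ in the case of equality. So the second line of
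\eqref{eq:local} is $\bigoplus_{d\geq0}\Lambda_d(U,U')$, which is $\Hom(U,U')$
on the chart of $X$. These identifications are the identity away from $Z$, so
they glue. Thus $\sP$ and $\sP^\natural$ have the same derived endomorphism
algebra over $X\git G$, and Subsection \ref{sub:cat} provides $\Phi$.

\textbf{Step 2. The functors $\Psi_k$.}
For allowed $U(k)$ we claim that
\begin{equation}\label{eq:psi}
\Psi_k(U)=U(k)|_{eD}=\mathrm{Cone}\bigl(U(k+e)\to U(k)\bigr).
\end{equation}
The right side lies in $\sW(X')$ over the chart, which proves the claim for
$e=1$. For $e=2$, the kernel of $U(k)|_{2D}\to U(k)|_D$ is $U(k+1)|_D$. The
element $\tau$ fixes $D$ pointwise. It acts by $-1$ on this kernel, and
trivially on the restriction of a good bundle. So $\pr$ kills the kernel, and
\eqref{eq:psi} follows.

Let $(k,U)$ and $(k',U')$ satisfy \eqref{eq:range}. Then $k'-k-e>-a_{U'}$. By
adjunction and \eqref{eq:local},
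\[
\RHom(\Psi_kU,\Psi_{k'}U')=\RHom(U(k)|_{eD},U'(k')|_D)
\]
is the fibre of $\Lambda_{k'-k}(U,U')\to\Lambda_{k'-k-e}(U,U')$. It vanishes
for $k'<k$. For $k'=k$ it is $\Lambda_0(U,U')=\RHom_Z(U,U')$. This proves that
the $\Psi_k$ are fully faithful and that their images are semiorthogonal.
Moreover, $-a_{U'}<k'-h(U)<0$ for every allowed $U$. Hence
$\RHom(U(h(U)),\Psi_{k'}U')=0$.

\textbf{Step 3. Generation.}
The subcategories together are generated by an exceptional collection. So it
suffices to show that an object $\sF\in\sW(X')$ which is right orthogonal to
all of them is zero. By \eqref{eq:psi}, over each chart $\sF$ is right
orthogonal to the allowed $U(k)$ with $e-a_U\leq k\leq e-1$. Apply Proposition
\ref{prop:window}\,(2) with $k_0=e-1$ and the marked subgroup of $X'$, and
pull back from $\mP(W_{m,n})^{ss}$. It follows that $\sF$ is right orthogonal
to all allowed $U(k)$.

The bundle $\sO(-2D)$ descends to $X'\git G$, where it is ample over
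$X\git G$. By Lemma \ref{lem:branch}, we conclude that $\sHom(\sP',\sF)$ has
zero direct image on $X'\git G$ for a complete good bundle $\sP'$. Hence
$\sF=0$.
\end{proof}

\section{The Lefschetz collection in $\Db(\tY)$}\label{sec:main}

\subsection{Results}

Let $Y=S_r$ and $G=\Orth(r)$ with $1\leq r<N$, or let $Y=T_r$ and $G=\SO(r)$
with $r$ even and $2\leq r\leq N$. Put $W=\Hom(V,E)$. In this subsection, $U$
runs over the irreducible representations of $G$ which are small for
$W_{r,N}$, and $-1\in G$ acts on $U$ by $(-1)^{h(U)}$ with $h(U)\in\{0,1\}$.
Let $\sA$ be the direct image on $Y$ of the invariant part of $\sEnd(\sP_1)$,
with $\sP_1$ as in \eqref{eq:P1}.

\begin{thm}\label{thm:main}
On the smooth projective variety $\tY$ there are vector bundles $\sE_U$ of
rank $\dim U$, with $\sE_{\mC}=\sO_{\tY}$, which have the following
properties.
\begin{enumerate}
\item The bundles $\sE_U(tM)$ with $t\geq0$ and $h(U)+2t<a_U$, ordered by
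$h(U)+2t$, form a strongly exceptional collection. For two of its members,
\[
\Hom(\sE_U(tM),\sE_{U'}(t'M))=(\ftS^dW^*\otimes U^*\otimes U')^G,
\]
where $d=h(U')+2t'-h(U)-2t$. In particular, the blocks
$\sD_t=\langle\sE_U\mid h(U)+2t<a_U\rangle$ form a Lefschetz collection. If
$N-r$ is odd, it is rectangular of length $rN/2$.
\item The category $\sD=\langle\sD_0,\sD_1(M),\sD_2(2M),\dots\rangle$ is a
categorical resolution of $Y$, equivalent to $\Db(Y,\sA)$. It is strongly
crepant if $N-r$ is odd.
\item There is a semiorthogonal decomposition
\[
\Db(\tY)=\langle\sC^{(r-1)},\dots,\sC^{(1)},\sD\rangle,
\]
where $\sC^{(j)}$ consists of the categories $\sZ_\nu$ of Lemma
\ref{lem:centre}, one for each pair \eqref{eq:range} of the step
$X_{j+1}\to X_j$. Each of these has a full exceptional collection. Thus the
collection in $(1)$ extends to a full exceptional collection on $\tY$.
\end{enumerate}
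\end{thm}

\begin{expl}
For the double symmetroid of odd degree $N=r+1$ we have $\ell=1$. The block
consists of the $r/2+2$ bundles attached to $\wedge^iE$ for $0\leq i<r/2$ and
to $\wedge^{r/2}_\pm E$. The length is $r(r+1)/2$. For $r=4$, the ranks are
$1,4,3,3$ and the length is $10$, as in \cite{HT1}.

For $Y=S_2$ we have $\tY=\mathrm{Hilb}^2\mP^{N-1}$, and $\sC^{(1)}$ consists
of $N-3$ copies of $\Db(\mP^{N-1})$. This agrees with \cite{HT3}.
\end{expl}

\subsection{Proof of Theorem \ref{thm:main}}

First let $(G,I)$ be any of the pairs of Section \ref{sec:res}. The category
$\sW(X_1)$ is the thick hull of the bundles $U(k)$ with $k\equiv h(U)\bmod2$.
By Proposition \ref{prop:window}, those with $0\leq k<a_U$ form a full
strongly exceptional collection in it, with the $\Hom$ spaces stated in (1).

We claim that $\sW(X)$ has a full exceptional collection for every member $X$
of the tower. We use induction on $r$, for all pairs $(G,I)$ at once. By Lemma
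\ref{lem:centre}, the categories $\sZ_\nu$ come from towers of smaller rank,
so they have full exceptional collections. Proposition \ref{prop:blowup} then
carries the claim from $X_1$ up the tower.

Now choose $I$ as in Subsection \ref{sub:tY}. On the last member of the tower,
only the trivial representation is allowed. So its category $\sW$ is
$\Db(\tY)$, and its good bundles are the pull-backs of vector bundles on
$\tY$. Define $\sE_U$ by applying $\natural$ to $U(h(U))$ at every step. The
composite of the functors $\Phi$ is a $Y$-linear embedding
$\sW(X_1)\to\Db(\tY)$ which sends $U(h(U)+2t)$ to $\sE_U(tM)$. Together with
Proposition \ref{prop:blowup}, this proves (1) and (3). It also shows that
$R\pi_*\sEnd(\bigoplus\sE_U)=\sA$ and $\sD=\langle\bigoplus\sE_U\rangle_Y$.

The case $r=1$ of (2) is clear, so let $r\geq2$. On a chart of $X_1$ we have
$H_1=\langle\tau_0\rangle\times G_{r-1}$. Since $\sP_1$ is complete, $\sA$ is
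there Morita equivalent to $\mC[B_1]\otimes\Lambda$ or to its crossed product
with $\mathbb{Z}/2$, where $\Lambda$ belongs to $W_{r-1,N-1}$. By Theorem
\ref{thm:known}, $\sA$ has finite global dimension, and it is
Cohen--Macaulay if $N-r$ is odd. In the latter case $Y$ is Gorenstein
\cite[\S2]{HT2}. Now Lemma \ref{lem:crepant} gives (2). \qed

\begin{rem}
The parity condition in (2) cannot be dropped for this category. If $N-r$ is
even and $2\leq r<N$, then $S_r$ is not Gorenstein \cite[\S2.1]{HT2}. For
$T_r$ with $r\geq4$ and $N$ even, put $n=N-r+2$. Along the locus of rank
$r-2$, the algebra $\sA$ has \'etale locally a summand given by
$\bigoplus_kH^0(\mP^{n-1}\times\mP^{n-1},\sO(k+n,k))$. This module is not
Cohen--Macaulay, since $H^{n-1}(\sO(0,-n))\neq0$.
\end{rem}

\section{The double quintic symmetroid}\label{sec:HT}

\subsection{Results}

Let $N=5$ and $r=4$, so that $\YY=T_4$. Let $\pi\colon\tYY\to\YY$ be the
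resolution of \cite{HT1}. We use the following facts from
\cite[\S\S5--6]{HT1}.

\begin{itemize}
\item[(a)] The morphism $\pi$ is an extremal contraction of a prime divisor
$F$, with $K_{\tYY}=\pi^*K_{\YY}+2F$. The image of $F$ is the locus
$G_{\YY}\simeq\ftS^2\mP^4$ of quadrics of rank at most two.
\item[(b)] Outside a subset of codimension two, $\tYY$ is an open set of the
Grassmann bundle of pairs $(V_1\subset V,\ \bar U\subset\wedge^2(V/V_1))$,
where $\dim V_1=1$ and $\dim\bar U=3$. For a general pair, $\bar U$ is spanned
by the conic of one ruling of the corresponding quadric. On this open set,
the three bundles of \cite{HT1} are
\[
\tT=V/V_1,\qquad\tQ=\wedge^2(V/V_1)/\bar U,\qquad
\tS^*=\wedge^2(V/V_1)/\bar U^\perp .
\]
\end{itemize}
By \cite[Theorem 8.1.1]{HT1}, the block
$\sD_{\tYY}=\langle\tS,\tT^*,\sO,\tQ^*(M)\rangle$ and its twists by
$M,\dots,9M$ form an exceptional collection of length $40$.

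\begin{thm}\label{thm:HT}\leavevmode
\begin{enumerate}
\item The category
$\widetilde{\sD}=\langle\sD_{\tYY},\sD_{\tYY}(M),\dots,\sD_{\tYY}(9M)\rangle$
is a strongly crepant categorical resolution of $\YY$. It is equivalent to
$\Db(\YY,\sA^{\mathrm{op}})$.
\item There is a semiorthogonal decomposition
\[
\begin{split}
\Db(\tYY)=\bigl\langle\,\widetilde{\sD},\ &\Db(\mP^4\times\mP^4),\
\Db([\ftS^2\mP^4]),\ \Db(\mP^4),\\
&\Db(\mP^4\times\mP^4),\ \Db(\mP^4),\ \Db([\ftS^2\mP^4])\,\bigr\rangle,
\end{split}
\]
where $[\ftS^2\mP^4]=[(\mP^4\times\mP^4)/\mathfrak{S}_2]$. In particular, the
forty bundles extend to a full exceptional collection of length $140$.
\end{enumerate}
\end{thm}

\subsection{A local model of $\tYY$}

By Lemma \ref{lem:tower}, $\YY$ is covered by the charts
$\mathbb{A}^4\times\Spec R$, where $R=\mC[W_{3,4}]^{\SO(3)}$. Let $A$ be a
vector space of dimension three, and put $\delta=\det A$. Let $\GL(A)$ act on
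\[
\UU=(\ftS^2A\otimes\delta^{-1})\oplus\Hom(\mC^4,A)\ \ni\ (c,y).
\]
We view $c$ both as a quadratic form on $A^*$ and as a bracket
$\wedge^2A=A^*\otimes\delta\to A$. The section $\det c$ of $\delta^{-1}$
defines a prime divisor. We denote it by $F$, as Lemma \ref{lem:model} will
justify. Thus $\sO(-F)=\delta$.

The nondegenerate $c$ form a single orbit, that of the cross product, whose
stabilizer is $\SO(3)$. Hence
\[
[(\UU\setminus F)/\GL(A)]=[W_{3,4}/\SO(3)].
\]
The ring $R$ is generated by the Gram matrix and the $3\times3$ minors. These
extend to $\UU$ as $y^*\mathrm{adj}\,c$ and $\det c\cdot\wedge^3y$. So
$\UU\git\GL(A)=\Spec R$.

Let $\UU^u$ be the set of $(c,y)$ such that $\xi\circ y=0$ and $c(\xi,\xi)=0$
for some nonzero $\xi\in A^*$. Its points are unstable for the character
$\delta$, as is shown by a cocharacter with weights $(0,0,-1)$. Outside
$\UU^u$, the image of $y$ and its brackets span $A$. So there the action is
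free, and one of the semi-invariants $y_i\wedge y_j\wedge y_k$ and
$c(y_i\wedge y_j,y_k\wedge y_l)$ is nonzero. Therefore
\[
\Ses=(\UU\setminus\UU^u)/\GL(A)
\]
is smooth and projective over $\Spec R$, and $\delta$ is relatively ample. The
map to $\Spec R$ is an isomorphism outside $F$, and it sends $F$ onto the
locus where the Gram matrix has rank at most one. Moreover,
\begin{equation}\label{eq:omega}
\omega_{\Ses}=\det\UU^*=\delta^{-2}=\sO(2F).
\end{equation}

\begin{lem}\label{lem:model}
Over each chart, $\tYY\simeq\mathbb{A}^4\times\Ses$, with
$\tT\simeq\sO\oplus A$ and $\tS^*\simeq\tQ\simeq A$. Over
$\YY\setminus G_{\YY}$, the bundles $\tT$, $\tS^*$, $\tQ$ are the descents of
$E(1)$, $\wedge^2_+E(2)$, $\wedge^2_-E(2)$, for a suitable choice of signs.
\end{lem}

\begin{proof}
At a point of rank two, $\YY$ is \'etale locally the product of a smooth
variety and $W_{2,3}\git\SO(2)$, the cone over $\mP^2\times\mP^2$. The blow-up
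of the vertex has discrepancy $2$, and every other divisor with the same
centre has discrepancy at least $3$. So by (a) and \eqref{eq:omega}, the
exceptional divisors of $\tYY$ and $\mathbb{A}^4\times\Ses$ define the same
valuation $v$. On both varieties, $-F$ is relatively ample. Hence both are the
relative Proj of $\bigoplus_k\{f\mid v(f)\geq k\}$.

By (b), outside codimension two the bundles $\tT,\tS^*,\tQ$ are quotients of
the trivial bundles $V,\wedge^2V,\wedge^2V$. At a general point, these
quotients are $x\colon V\to E$ and the two components of $\wedge^2x$ in
$\wedge^2_\pm E$.

On a chart, $E=\mC e_1\oplus\mC^3$ and $\wedge^2_\pm E\simeq\mC^3$, the latter
by means of the cross product. So the three maps extend over
$\mathbb{A}^4\times\Ses$ to a map $V\to\sO\oplus A$ with image
$\sO\oplus\im y$, and to two maps $\wedge^2V\to A$ whose images are spanned by
$\im y$ and its brackets. The last two are surjective. The first is surjective
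outside $\{\rk y=2\}$, which has codimension two.

Two locally free quotients of a bundle which agree generically are equal. So
the asserted isomorphisms hold outside codimension two, and hence everywhere.
\end{proof}

From now on we omit the factor $\mathbb{A}^4$, which affects none of the
arguments. We write $[\alpha_1\alpha_2\alpha_3]$ for the Schur bundle
$\Sigma^\alpha A$. The \emph{box} is the set of the ten bundles with
$2\geq\alpha_1\geq\alpha_2\geq\alpha_3\geq0$.

\begin{lem}\label{lem:box}\leavevmode
\begin{enumerate}
\item For bundles in the box, $\RHom$ on $\Ses$ equals the equivariant $\Hom$
on $\UU$.
\item An object of $\Db(\Ses)$ which is right orthogonal to the box is zero.
\item On $\Ses$, the bundle $[220]$ lies in the triangulated hull of $[322]$,
$[222]$, $[221]$ and $[111]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use Teleman's weight argument \cite{Te}. Stratify $\UU^u$ by
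$k=\rk y\in\{0,1,2\}$. Each stratum is a homogeneous fibration over the
Grassmannian of subspaces $A'=\im y$. Take a cocharacter with weight $0$ on
$A'$ and weight $-1$ on a complement. It has weights $\geq0$ on the fibre of
the stratum, and positive weights on the nilradical of the stabilizer of $A'$.

The normal bundle of the stratum has weight $-1$. Its rank is $12$, $6$, $3$
for $k=0,1,2$. So the local cohomology of $\sO$ along the stratum has weights
at most $-12$, $-6$, $-3$, respectively. The $\sHom$ of two bundles in the box
has weights at most $6$, $4$, $2$, respectively. Thus the equivariant local
cohomology along $\UU^u$ vanishes.

(2) Let $p\colon P\to\Ses$ be the $\mP^2$-bundle of rank one quotients
$A\to L$, and let $A'$ be the universal kernel. The section $y\bmod A'$ of
$L^{\oplus4}$ is regular. Its zero locus maps isomorphically onto
$\Ses_0=\{\rk y=2\}\subset\Ses$. On $\Ses_0$, the form $c$ gives an
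isomorphism $L\simeq\det A'$ and a splitting $A=A'\oplus L$. So $\Ses_0$ is the
total space of the bundle $\ftS^2A'\otimes\delta^{-1}$ over $\mathrm{G}(2,4)$.
By Kapranov's theorem \cite{Ka}, the bundles $L^2\otimes\Sigma^\beta A'$ with
$2\geq\beta_1\geq\beta_2\geq0$ have zero right orthogonal on $\Ses_0$.

Their direct images on $\Ses$ are built from the complexes
$Rp_*(L^{2-i}\otimes\Sigma^\beta A')$ with $0\leq i\leq4$. The shifted weight
$(4-i,\beta_1+1,\beta_2)$ has entries in $[0,4]$. By Bott's theorem, these
complexes are zero or shifts of bundles in the box. So an object $\sF$ which
is right orthogonal to the box has support disjoint from $\Ses_0$.

The complement $\Ses\setminus\Ses_0$ is a vector bundle over
$\mathrm{G}(3,4)$. There the bundles $[000],[100],[110],[111]$ have zero right
orthogonal. Hence $\sF=0$.

(3) The section $(y,c)\bmod A'$ of
$L^{\oplus4}\oplus(L^2\otimes\delta^{-1})$ vanishes nowhere on $P$. Twist its
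Koszul complex by $L\otimes\delta^2$. The terms are sums of
$L^{1-i}\otimes\delta^2$ and $L^{-1-i}\otimes\delta^3$, each with multiplicity
$\binom4i$. The nonzero direct images of the first kind are
$[322],[222],[111]$. Those of the second kind are $[222],[221],[220]$, and the
last occurs exactly once.
\end{proof}

\subsection{Sheaves supported on $F$}

The bracket of $\wedge^2_-E$ defines an isomorphism $\wedge^2\tQ(-M)\to\tQ$
outside $F$. On each chart it is a constant multiple of $c$, so it extends to
$\tYY$. Let $\sN$ be its cokernel, and let $\sN'=\ker(\tQ|_F\to\sN)$. Locally
$\sN'$ is the cokernel of $\mathrm{adj}\,c\colon A\otimes\delta\to\wedge^2A$.
Let $F'$ be the reduced singular locus of $F$, given locally by $\rk c\leq1$.
Put
\begin{gather*}
\sC_0=\sO_F\oplus\sN,\qquad\sC_1=\sN',\qquad
\sC_2=\sC_0(-F),\qquad\sC_3=\sC_1(-F),\\
\sG_0=\sO_{F'},\qquad\sG_1=\mathcal{E}xt^3(\sO_{F'},\sO(-2F)),\qquad
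\sP=\sO\oplus\tT\oplus\tS^*\oplus\tQ .
\end{gather*}

On a chart, these sheaves come from equivariant sheaves on $\UU$, with the
locally free resolutions shown in the table. Semicolons separate the
homological degrees $0,1,2,3$. For $\sG_0$ we use the resolution of the
Veronese cone, which has ranks $1,6,8,3$ \cite{Jo}, and for $\sG_1$ we use its
dual. The number $w$ is explained after the table.
\[
\begin{array}{c|l|c}
\text{sheaf}&\text{terms of the resolution}&w\\ \hline
\sC_0&[000],[100];\ [111],[110]&0\\
\sG_0&[000];\ [200];\ [210];\ [211]&0\\
\sC_1&[110];\ [211]&1\\
\sG_1&[110];\ [210];\ [220];\ [222]&2\\
\sC_2&[111],[211];\ [222],[221]&2\\
\sC_3&[221];\ [322]&3\\
\sP(-2F)&[222],[322]&
\end{array}
\]

The sheaves $\sC_i$ and $\sG_i$ are Cohen--Macaulay, with supports $F$ and
$F'$. So their sections on $\UU$ can be computed over the orbit $\rk c=2$ and
the orbit $\rk c=1$, respectively.

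For $\rk c=2$, put $A'=\im c$. The stabilizer of $c$ has Levi factor
$\mathrm{GO}(A')$, which acts on $A/A'$ by the nontrivial character
$\varepsilon$ of its component group. Its centre gives the cocharacter
$\lambda=(1,1,0)$. The fibres of $\sN$ and $\sN'$ are $\varepsilon$ and $A'$.
For $\rk c=1$, the stabilizer has Levi factor $\GL_2$, with central
cocharacter $\lambda'=(2,1,1)$.

The number $w$ is the $\lambda$-weight of the fibre of $\sC_i$, or the
$\lambda'$-weight of the fibre of $\sG_i$. The determinant of the conormal
space of the orbit has weight $\eta=2$ in the first case and $\eta=6$ in the
second. The $\lambda$-weights of $[\alpha]$ lie in
$[\alpha_2+\alpha_3,\alpha_1+\alpha_2]$, and its $\lambda'$-weights lie in
$[|\alpha|+\alpha_3,|\alpha|+\alpha_1]$.

In both cases the unipotent radical has positive weight, and the functions of
$y$ have weights $\leq0$. Consider a Cohen--Macaulay sheaf of one of these two
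kinds whose fibre has weights $\leq0$. Its invariant sections are then the
Levi invariants in the tensor product of the two parts of weight zero: that of
the fibre and that of the functions of $y$. Applying this to $\sF=\sC_i$ or
$\sG_i$ and to its dual, we obtain on $\UU$
\begin{align}
\RHom([\alpha],\sF)&=0&&\text{if all weights of $[\alpha]$ are $>w$},
\label{eq:v1}\\
\RHom(\sF,[\alpha])&=0&&\text{if all weights of $[\alpha]$ are $<w+\eta$}.
\label{eq:v2}
\end{align}

\begin{lem}\label{lem:pieces}
The categories $\langle\sF\rangle_{\YY}$, for $\sF$ running down the table,
are semiorthogonal. Moreover,
\[
\langle\sC_0\rangle_{\YY}\simeq\Db([\ftS^2\mP^4]),\qquad
\langle\sC_1\rangle_{\YY}\simeq\Db(\mP^4\times\mP^4),\qquad
\langle\sG_i\rangle_{\YY}\simeq\Db(\mP^4).
\]
\end{lem}

\begin{proof}
We show that there is no $\RHom$ from a row to an earlier row. We first do so
on $\UU$, in three cases.
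\begin{itemize}
\item The terms of $\sC_i$ have $\lambda$-weights $\geq i$, and those of
$\sP(-2F)$ have $\lambda$-weights $\geq4$. So \eqref{eq:v1} settles the maps
from these sheaves to an earlier $\sC_j$.
\item All terms below $\sG_0$ have $\lambda'$-weights $>0$, and all terms
below $\sG_1$ have $\lambda'$-weights $\geq4$. So \eqref{eq:v1} settles the
maps to $\sG_0$ and $\sG_1$.
\item The terms of $\sC_0$ have $\lambda'$-weights $\leq4$, and those of
$\sC_1$ have $\lambda'$-weights $\leq6$. So \eqref{eq:v2} settles the maps
from $\sG_0$ and $\sG_1$ to an earlier $\sC_j$.
\end{itemize}

By Lemma \ref{lem:box}\,(1), these termwise computations remain valid on
$\Ses$, except where $[322]$ occurs. Let $\sF$ be one of the first five rows.
By \eqref{eq:omega} and duality over $R$, the complex
$\RHom_{\Ses}([322],\sF)$ is dual to $\RHom_{\Ses}(\sF,[100])$. The latter
vanishes by \eqref{eq:v2} and Lemma \ref{lem:box}\,(1). Finally,
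\[
\RHom_{\Ses}(\sP(-2F),\sC_3)=\RHom_{\Ses}(\sP(-F),\sC_1)=0
\]
by \eqref{eq:v1}, since $\sP(-F)$ involves only $[111]$ and $[211]$. This
proves semiorthogonality.

Now let $\sF$ be one of the first four rows. The terms of positive homological
degree have weights $>w$. The part of weight $w$ of the term of degree zero is
the fibre of $\sF$. So $\RHom(\sF,\sF)$ is concentrated in degree zero, and it
is computed by the Levi invariants described above. The functions of
$\lambda$-weight zero form the ring $\mC[z]$, where
$z=y\bmod A'\in\mC^4\otimes\varepsilon$. The functions of $\lambda'$-weight
zero are the constants. We obtain $\End\sG_i=\mC$ and
\begin{align*}
\End\sC_0&=\bigl(\End(\mC\oplus\varepsilon)\otimes\mC[z]\bigr)^{\mathbb{Z}/2},\\
\End\sC_1&=\bigl(\End A'\otimes\mC[z]\bigr)^{\mathrm{GO}(A')}\simeq\mC[z].
\end{align*}
The ring $R$ acts through the even polynomials in $z$, which are the functions
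on the chart of $G_{\YY}$.

It remains to describe these algebras globally. The algebra of $\sG_i$ is the
structure sheaf of the rank one locus $\mP^4$. The algebra of $\sC_0$ is
$\sEnd(\sO_{G_{\YY}}\oplus\pi_*\sN)$, where $\pi_*\sN$ is locally the module of
odd polynomials. This reflexive sheaf corresponds to a line bundle on
$[\ftS^2\mP^4]$ with nontrivial isotropy along the diagonal. Together with
$\sO$, it generates the sheaves on this stack locally over $G_{\YY}$. The
algebra of $\sC_1$ is commutative. Its spectrum is a smooth double cover of
$\ftS^2\mP^4$, branched exactly along the diagonal. The complement of the
diagonal has fundamental group $\mathbb{Z}/2$, so this cover is
$\mP^4\times\mP^4$. The equivalences now follow from Subsection
\ref{sub:cat}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HT}}

(1) By Lemmas \ref{lem:model} and \ref{lem:box}\,(1), $R\pi_*\sEnd(\sP)$ is a
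sheaf, given on a chart by the equivariant endomorphisms of $\sP$ on $\UU$.
The $\lambda$-weights of $\sEnd(\sP)(kF)$ are at most $1-2k$. So for $k\geq1$
its restriction to $F$ has no invariant sections. Hence every equivariant
endomorphism on $\UU\setminus F$ extends to $\UU$. It follows that
$R\pi_*\sEnd(\sP)$ is the algebra of invariant endomorphisms of
\[
\sO\oplus E(1)\oplus\wedge^2_+E(2)\oplus\wedge^2_-E(2)\quad\text{on }X_1 .
\]
Up to twisting the summands by $M$, this is $\sA$. Thus we have a
$\YY$-linear equivalence $\sW(X_1)\simeq\langle\sP\rangle_{\YY}$.

Take the duals of the forty bundles and twist them by $9M$. Under this
equivalence they correspond to
\[
\sO(2t),\quad E(2t+1),\quad\wedge^2_-E(2t),\quad\wedge^2_+E(2t+2)
\qquad(0\leq t\leq9).
\]
This is the full collection of Proposition \ref{prop:window}\,(2) for $k_0=0$,
except that $\wedge^2_+E(0)$ is replaced by $\wedge^2_+E(20)$. The exact
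complex $C_{\wedge^2_+E}(20)$ recovers $\wedge^2_+E(0)$ from the listed
bundles. So they generate $\sW(X_1)$, and
$\widetilde{\sD}=\langle\sP^*\rangle_{\YY}$. The algebra $\sA$ is
Cohen--Macaulay and has finite global dimension, as shown in Section
\ref{sec:main}. Lemma \ref{lem:crepant} now gives (1).

(2) Each of the seven categories in the table has a full exceptional
collection. For $[\ftS^2\mP^4]$, Beilinson's collection on $\mP^4\times\mP^4$
induces one of length $20$. By Lemma \ref{lem:pieces} and Lemma
\ref{lem:box}\,(2), it suffices to show that over a chart the rows of the
table generate the box.

The row $\sP(-2F)$ gives $[222]$ and $[322]$. Then $\sC_3$ gives $[221]$, and
$\sC_2$ gives $[111]$ and $[211]$. Next $\sC_1$ gives $[110]$, and $\sC_0$
gives $[000]$ and $[100]$. Lemma \ref{lem:box}\,(3) gives $[220]$. Finally
$\sG_1$ gives $[210]$, and $\sG_0$ gives $[200]$. These are all ten bundles of
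the box.

So the seven categories form a semiorthogonal decomposition of $\Db(\tYY)$.
Twisting by $\sO(2F)$ and dualizing reverses their order and yields the stated
decomposition. The total length is $40+2(25+20+5)=140$. \qed

\end{document}
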